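\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{exa}[thm]{Example}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Gg}{\mathbb G}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\text{\rm\'et}}

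\begin{document}
\title{On dual complexes of fibered Calabi-Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kontsevich-Soibelman sphere conjecture in every dimension for Calabi-Yau manifolds fibered in genus one curves or K3 surfaces, and for two further classes, provided that the dual complex is a manifold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two basic problems about dual complexes in Calabi-Yau geometry. The first is the question of Koll\'ar and Xu, whether the dual complex of a log canonical Calabi-Yau pair is a finite quotient of a sphere \cite[Question 4]{KX16}. The second, which motivated the first, is the prediction of Kontsevich and Soibelman that the dual complex of a maximal degeneration of strict Calabi-Yau manifolds is a sphere \cite{KS06}. Fibrations have been used to study the first problem. Mauri treated Mori fibrations \cite{Mau20}, Mauri and Moraga treated pairs whose birational complexity is less than their dimension \cite{MM25}, and Zhu obtained a join decomposition along the quasi-Albanese morphism \cite[Theorem 1.3]{Zhu26}. This note applies fibrations to the second problem.

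Let $(C,0)$ be a pointed smooth projective complex curve with function field $K$. A \emph{strict Calabi-Yau manifold} is a geometrically simply connected smooth projective variety $X$ with $K_X\sim0$ and $H^i(X,\Oo_X)=0$ for $0<i<n=\dim X$. Let $X$ be such a variety over $K$. After a finite base change, we may and always do assume that $X$ has a semistable model at $0$. Then it has a minimal dlt model $\cX\to C$ with reduced fiber $\cX_0$ \cite{Fuj11}. We call
\[B:=\Dd(\cX_0)\]
the \emph{dual complex of $X$}. It is the essential skeleton of $X$ \cite{NX16}. We call $X$ \emph{maximally degenerate} if $\dim B=n$.

In this case $B$ is simply connected and has the rational homology of $\Ss^n$; see \cite{NX16,KX16} and \cite[Proposition 2.11]{NXY19}. Koll\'ar and Xu deduced that $B\cong\Ss^n$ if $n\leq3$, and also if $n=4$ and $(\cX,\cX_0)$ is log smooth \cite[\S34]{KX16}. The standard degenerations of complete intersections in toric varieties give spheres by convex geometry \cite{Gro05}.

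In general there are two separate difficulties. The local one is to show that $B$ is a manifold, and this is a form of the Koll\'ar-Xu question for the components of $\cX_0$. The global one is to exclude torsion in $H_*(B,\Zz)$. For $n\geq5$, a simply connected closed manifold with the rational homology of a sphere can have torsion. Our first theorem removes the global difficulty for four classes of Calabi-Yau manifolds. They are numbered by the relative dimension.

\begin{thm}\label{thm1}
Let $X$ be a maximally degenerate strict Calabi-Yau manifold of dimension $n\geq3$ whose dual complex $B$ is a homology manifold. Assume that there is a surjective morphism $f:X\to Z$ to a normal projective variety of positive dimension such that one of the following holds.
\begin{enumerate}
\item[(0)] $f$ has degree two and $Z$ is rationally connected.
\item[(1)] The generic fiber of $f$ is a curve of genus one.
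\item[(2)] The generic fiber of $f$ is a K3 surface.
\item[(3)] The generic fiber of $f$ is a strict Calabi-Yau threefold, and $f$ has a rational section.
\end{enumerate}
Then $B$ is homotopy equivalent to $\Ss^n$. Consequently, if $B$ is a topological manifold, it is homeomorphic to $\Ss^n$. If $B$ is a PL manifold and $n\neq4$, it is PL-homeomorphic to $\Ss^n$.
\end{thm}

No section is needed in (1) and (2), and $f$ need not extend to $\cX$. Since further base change does not alter $B$, it suffices that $f$ exists on the geometric generic fiber.

\begin{cor}\label{cor}
Let $X$ be a maximally degenerate strict Calabi-Yau manifold of dimension $n\geq3$ with a morphism as in Theorem \ref{thm1}. Then $B$ is homeomorphic to $\Ss^n$ in each of the following cases.
\begin{enumerate}
\item Every component of $\cX_0$, with its induced boundary, is crepant birational to a toric pair.
\item $n=5$ and $(\cX,\cX_0)$ is log smooth.
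\end{enumerate}
\end{cor}

The hypothesis in (1) is modeled on the toric degenerations of Gross and Siebert \cite{GS06}.

Our second theorem describes the map that $f$ induces on dual complexes. Part (3) is a counterpart of Zhu's join decomposition for fibers without boundary.

\begin{thm}\label{thm2}
Keep the assumptions of Theorem \ref{thm1}, and assume that we are in case $(k)$ with $k\geq1$. Let $d=n-k$. Restriction of valuations gives a PL map $g$ from $B$ onto a contractible polyhedron $Y$ of dimension $d$. There is a closed subpolyhedron $T\subset Y$ such that the following hold.
\begin{enumerate}
\item The fibers of $g$ over $T$ are contractible.
\item The fibers over $\Omega:=Y\setminus T$ are $k$-spheres, and $R^kg_*\Zz$ is constant on $\Omega$.
\item $\Omega$ is an acyclic homology manifold, $T$ has the integral homology of $\Ss^{d-1}$, and $B$ is homotopy equivalent to $\Ss^k*T\simeq\Ss^n$.
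\end{enumerate}
\end{thm}

These results fall short of the full conjectures. We do not answer the Koll\'ar-Xu question, so the manifold hypothesis remains. We also do not treat other fibers, such as abelian surfaces. Example \ref{exa} shows that simple connectedness cannot be dropped.

\subsection*{Outline of the proofs}
The canonical bundle formula identifies $Y$ with the dual complex of a degeneration of $Z$. Since $Z$ is rationally connected, $Y$ is contractible by the theorem of de Fernex, Koll\'ar, and Xu \cite{dFKX17}. Each fiber of $g$ is a finite quotient of the skeleton of a degenerating fiber of $f$. See Section 2.

Near a maximally degenerate fiber, we write $g$ as a finite quotient of a family of spheres. The local homology of $B$ strongly restricts the group. See Section 3.

Next we use $\pi_1(B)=1$ to exclude multiple and non-orientable fibers. A duality argument on links then shows that $\Omega$ has the same cohomology as $Y$, and the Gysin sequence computes $H^*(B,\Zz)$. See Section 4. This step is a homological version of arguments for circle actions with a fixed set of codimension two \cite{Bre72} and for special generic maps \cite{Sae93}. Case (0) is simpler, because $B$ is then a union of two contractible pieces. Decompositions of that kind were used for pairs in \cite{MM25}.

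\subsection*{Notation and conventions}
Coefficients are integral unless we say otherwise. A \emph{homology $n$-manifold} is a polyhedron with the local homology of $\Rr^n$ at every point. Such spaces satisfy Poincar\'e-Lefschetz duality. In a connected one, any two $n$-simplices are joined by a \emph{gallery}, that is, a chain of $n$-simplices in which consecutive members share a facet. Each facet lies in exactly two $n$-simplices. Hence a simplicial automorphism fixing an $n$-simplex pointwise is the identity. A \emph{reflection} is a PL automorphism of finite order whose fixed set has codimension one. It is an involution.

Let $g:M\to Y$ be a simplicial map of finite complexes. We write $M_U=g^{-1}(U)$ and $M_y=g^{-1}(y)$. Let $y$ be a vertex. Forgetting the barycentric coordinates of the vertices outside $M_y$ gives a deformation retraction $r$ from the preimage of the open star of $y$ onto $M_y$. Its restrictions to nearby fibers are the \emph{specialization maps}.

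The map $g$ is locally a product along each open simplex $\tau$ of $Y$. Let $W_\tau$ be the preimage of the dual cone of $\tau$. It deformation retracts onto the fiber over the barycenter of $\tau$. If $M$ is a closed oriented homology $n$-manifold, then $W_\tau$ is a compact oriented homology $(n-\dim\tau)$-manifold, and $\partial W_\tau$ is the preimage of the base of the dual cone; see \cite{Coh67}.

\section{Skeleta}

Fix a local parameter $t$ at $0\in C$. We denote log discrepancies by $A$.

\begin{defn}[Skeleton]
Let $(\cW,D)$ be a sub-pair, projective over $C$. Assume that it is sub-lc near the fiber over $0$ and sub-klt on the generic fiber. Its \emph{skeleton} $\Sk(\cW,D)$ is the set of quasi-monomial valuations $v$ with $v(t)=1$ and $A_{\cW,D}(v)=0$.
\end{defn}

The skeleton is a compact rational polyhedron and a crepant birational invariant. Its rational points are divisorial valuations. For a dlt pair, it is the dual complex of the part of $D^{=1}$ over $0$. In particular, $B=\Sk(\cX,\cX_0)$.

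Let $(\cW',D')$ be the crepant pullback to a finite Galois cover with group $\Gamma$. A valuation and its restriction have the same log discrepancy, and $\Gamma$ is transitive on the extensions of a valuation. Hence
\begin{equation}\label{eq:quotient}
\Sk(\cW,D)=\Sk(\cW',D')/\Gamma.
\end{equation}

\begin{set}\label{setting}
Let $X$, $B$, and $f:X\to Z$ be as in case $(k)$ of Theorem \ref{thm1}. Let $d=n-k$, let $E=K(Z)$, and let $F$ be the generic fiber of $f$. For $v\in B$, let $g(v)=v|_E$. Let $Y=g(B)$.
\end{set}

Since $B$ is a simply connected rational homology sphere and $n\geq3$, it is orientable and
\begin{equation}\label{eq:low}
H^1(B,R)=0\text{ for every abelian group }R,\qquad H^2(B,\Zz)=0.
\end{equation}

\begin{prop}\label{prop:base}
In Setting \ref{setting}, $Y$ is a contractible rational polyhedron of dimension at most $d$, and $g:B\to Y$ is a rational PL map.
\end{prop}
\begin{proof}
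First, $Z$ is rationally connected. For $k=0$ this is an assumption. For $k>0$, note that $X$ is geometrically not a product. By \cite[Theorem 14]{KL09}, it does not dominate a non-uniruled variety of dimension strictly between $0$ and $n$. Hence the MRC quotient of $Z$ is a point.

Let $\omega$ be a rational top form on $\cX$ with $\operatorname{div}(\omega)=-\cX_0$ near $\cX_0$. Extend $f$ birationally to a morphism $\cX'\to\cZ'$ of smooth projective varieties over $C$, such that $\cZ'_K\to Z$ is a morphism. Assume that $k>0$. Apply the canonical bundle formula to $(\cX',-\operatorname{div}(\omega))$. Let $D'$ be the discriminant and let $M'$ be the moduli part. After blowing up, the moduli b-divisor descends to $\cZ'$ \cite{Amb04} and $M'$ is semiample. Semiampleness is classical for $k=1$, is proved in \cite{Fuj03} for $k=2$, and holds in general by \cite[Theorem 1.5]{BFMT25}. By the definition of the discriminant, every divisorial valuation $y$ of $E$ with $y(t)=1$ satisfies
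\begin{equation}\label{eq:min}
A_{\cZ',D'}(y)=\min\{A_{\cX,\cX_0}(v)\mid v\text{ divisorial},\ v|_E=y\}.
\end{equation}
If $k=0$, then $\omega^{\otimes2}$ descends to $E$. It defines a divisor $D'$ satisfying \eqref{eq:min}, and we set $M'=0$.

By \eqref{eq:min} and the density of rational points, $Y=\Sk(\cZ',D')$. Its coordinates are the values of $y$ on the components of $D'$. These pull back to rational PL functions on $B$, so $g$ is rational PL.

Replace $M'$ by a general effective $\Qq$-linearly equivalent divisor with small coefficients. Then $Y=\Sk(\cZ',D'+M')$. Let $\Delta$ be the pushforward of $(D'+M')_K$ to $Z$. Since $X$ is smooth and has no boundary, $\Delta$ is effective and $(Z,\Delta)$ is a klt Calabi-Yau pair. By \cite{HX13}, near $0$ it has a $\Qq$-factorial dlt model $(\cZ,D_{\cZ})$ with $K_{\cZ}+D_{\cZ}\sim_{\Qq}0$ and $D_{\cZ}^{=1}=(\cZ_0)_{\mathrm{red}}$.

The crepant transforms of $D_{\cZ}$ and $D'+M'$ agree on the generic fiber. Hence they differ near $0$ by a multiple of $\operatorname{div}(t)$. Both pairs are sub-lc and have an lc place over $0$, so this multiple is zero. Hence $Y=\Dd((\cZ_0)_{\mathrm{red}})$. This complex is contractible by \cite[Theorems 4 and 41]{dFKX17}, because $Z$ is rationally connected.
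\end{proof}

From here to the end of Section 4 we assume that $k\geq1$. All triangulations are rational. Since $g$ is locally a product along the open simplices of $Y$, it is enough to determine its local structure at rational points.

\begin{defn}[Geometric fiber]\label{def:geom}
Let $y\in Y$ be rational. By \eqref{eq:min}, $B_y$ is the essential skeleton of $F$ over the discretely valued field $(E,y)$ \cite{MN15}. Choose a finite Galois extension $L/E$ and an extension $y'$ of $y$ such that $F_L$ has a semistable model at $y'$ with geometrically irreducible strata. Let $\Sigma_y$ be the essential skeleton of $F_L$ at $y'$. It does not change when $L$ is enlarged. Let $G_y$ be the image of the decomposition group of $y'$ in the group of PL automorphisms of $\Sigma_y$. By \eqref{eq:quotient},
\[B_y=\Sigma_y/G_y.\]
\end{defn}

The algebraic closure of the residue field of $y'$ is isomorphic to $\Cc$, so the theory of complex degenerations applies to $\Sigma_y$. We use the following facts.
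\begin{enumerate}
\item[(a)] $\Sigma_y$ has dimension at most $k$. It is a deformation retract of the Berkovich space of $F$, both over the completion of $(L,y')$ and over its completed algebraic closure \cite[Theorem 4.2.4]{NX16}.
\item[(b)] $H^i(\Sigma_y,\Qq)$ is the weight zero part of the limit mixed Hodge structure \cite{Ber09}. In particular, the natural map $H^k(\Sigma_y,\Qq_\ell)\to H^k_{\et}(F_{\overline E},\Qq_\ell)$ is injective.
\item[(c)] If $k=1$, then $\Sigma_y$ is a point or a circle. If $k=2$, it is a point, an interval, or $\Ss^2$ \cite{Kul77,PP81}. If $k=3$, it is simply connected, and it is either $\Ss^3$ or a rationally acyclic complex of dimension at most two \cite[\S34]{KX16}.
\end{enumerate}

\begin{lem}\label{lem:fibers}
Let $y\in Y$ be rational.
\begin{enumerate}
\item If $k=3$, then $G_y$ has a fixed point on $\Sigma_y$.
\item If $\Sigma_y\cong\Ss^k$ and $H\subset G_y$ preserves the orientation, then $\Sigma_y/H\cong\Ss^k$.
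\item If $\Sigma_y\not\cong\Ss^k$, or if $\Sigma_y\cong\Ss^k$ and $G_y$ contains a reflection, then $B_y$ is contractible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a minimal dlt model of $F$ over the valuation ring of $y$. Its normalized base change to the valuation ring of $y'$ is qdlt and has dual complex $\Sigma_y$; see \cite[Section 3]{Zhu26}. The rational section specializes to a point fixed by the decomposition group. The smallest stratum through this point is invariant. So is the corresponding simplex, which therefore contains a fixed point.

(2) and (3) are clear for $k\leq2$. Let $k=3$. By (1) and \cite{Arm68}, the quotient of $\Sigma_y$ by any subgroup of $G_y$ is simply connected. In (2) the quotient is a closed $3$-manifold, hence a sphere. In (3) the quotient $B_y$ is rationally acyclic. It either has dimension at most two, or is a gallery-connected $3$-pseudomanifold with nonempty boundary. In the latter case it collapses to a $2$-complex. The second homology of a $2$-complex is free. Hence $B_y$ is simply connected and acyclic.
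\end{proof}

\begin{exa}\label{exa}
Let $S$ be a maximally degenerate K3 surface with an Enriques involution $\sigma$ acting antipodally on its skeleton \cite{Mor81}. Let $J$ be an elliptic curve with multiplicative reduction. The threefold $X=(S\times J)/(\sigma,-1)$ is smooth, has trivial canonical class, and satisfies $h^1(\Oo_X)=h^2(\Oo_X)=0$. It has a K3 fibration over $J/{\pm1}$. By \cite{BM19} and \eqref{eq:quotient}, its skeleton is
\[(\Ss^2\times\Ss^1)/(\text{antipode},\text{reflection})\cong\Rr\Pp^3\#\Rr\Pp^3.\]
Here $Y$ is an interval, and the fibers over its two ends are copies of $\Rr\Pp^2$.
\end{exa}

\section{Local charts}

The results of this section are local on $Y$. They do not use that $B$ is simply connected.

\begin{prop}\label{prop:chart}
Let $y\in Y$ be a rational point with $\Sigma_y\cong\Ss^k$. Over a neighborhood of $y$, the map $g$ is the quotient by $G_y$ of an equivariant simplicial map $g':B'\to Y'$ over the open star of a fixed vertex $y'$, such that $B'_{y'}=\Sigma_y$ and the following hold.
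\begin{enumerate}
\item Every fiber of $g'$ is a $k$-sphere, and its specialization map to $\Sigma_y$ has degree $\pm1$.
\item For some $k$-simplex $\sigma\subset\Sigma_y$, the map $g'$ induces an isomorphism
\[\Link(\sigma,B')\cong\Link(y',Y').\]
\end{enumerate}
\end{prop}
\begin{proof}
Take $(L,y')$ as in Definition \ref{def:geom}, and let $\Gamma$ be the decomposition group. Let $B'$ and $Y'$ be the sets of extensions to $L(F)$ and $L$ of the valuations in $B$ and $Y$. They are the skeleta of the crepant pullbacks. Triangulate them equivariantly, so that the restriction map $g'$ is simplicial and $y'$ is a vertex. By \eqref{eq:quotient}, $g$ is near $y$ the quotient of $g'$ by $\Gamma$. We first prove (1) and (2) for this $g'$.

Let $Z'$ be a $K$-variety with function field $L$ over which $F_L$ spreads out to a smooth projective morphism $f':X'\to Z'$. We view $B'$ and $Y'$ inside the Berkovich spaces $X'^{\an}$ and $Z'^{\an}$ over $\Cc((t))$.

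\textit{Step 1. The nearby fibers are spheres, and their specialization maps have nonzero degree.}

By (a), a generator of $H^k(\Sigma_y)$ extends to a class $u$ on the fiber of $f'^{\an}$ over $y'$. Since $f'^{\an}$ is proper, $u$ extends over a connected open neighborhood $V\subset Z'^{\an}$ of $y'$. For each $m$, it defines a section over $V$ of the \'etale sheaf $R^kf'^{\an}_*(\Zz/m)$. By the comparison and base change theorems \cite[Section 7]{Ber93}, this sheaf is locally constant, and its stalks are the \'etale cohomology groups of the geometric fibers. By (b), for some $m$ the section is nonzero at $y'$. Hence it is nonzero everywhere on $V$.

Let $z'\in Y'$ be a rational point near $y'$, lying over $z\in Y$. By (a), the pullback of $u$ under
\[\Sigma_z\longrightarrow B'_{z'}\xrightarrow{\ r\ }\Sigma_y\]
is nonzero. The first map is the quotient by a subgroup of $G_z$. Hence $\Sigma_z\cong\Ss^k$, this subgroup preserves the orientation, and $r$ has nonzero degree. By Lemma \ref{lem:fibers}(2), $B'_{z'}\cong\Ss^k$.

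\textit{Step 2. Coordinates near a general point of $\Sigma_y$.}

A top-dimensional cell of $\Sigma_y$ corresponds to a zero-dimensional stratum $P$ of the semistable model. The point $P$ is rational over the residue field of $y'$. Choose local equations $x_0,\dots,x_k$ of the components through $P$ whose product is a uniformizer of $y'$. Choose $v_0$ in this cell such that $1,v_0(x_1),\dots,v_0(x_k)$ are linearly independent over $\Qq$. Consider
\[\phi=(f',x_1,\dots,x_k):X'\dashrightarrow Z'\times\Gg_m^k.\]
Expansion in power series at $P$ shows that $L(x_1,\dots,x_k)$ is dense in $L(F)$ for $v_0$. Hence $\phi$ is \'etale at $v_0$ and induces an isomorphism of completed residue fields there. By \cite[Theorem 3.4.1]{Ber93}, $\phi^{\an}$ is a local isomorphism at $v_0$.

Write
\[\omega=h\cdot\eta\wedge d\log x_1\wedge\cdots\wedge d\log x_k,\]
where $\eta$ is a top form of $L$ over $\Cc$. Since the cell lies in the essential skeleton, we may choose $\eta$ so that $h$ is a unit at $P$ with $h(P)=1$. Then $v_0(h-1)>0$. Hence $v(h)=0$ for all $v$ near $v_0$.

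Let $v\in B'$ be a rational point near $v_0$, and let $z'=g'(v)$. Let $A_\eta$ be the log discrepancy of the sub-pair $-\operatorname{div}(\eta)$. A toric model over the valuation ring of $z'$, with its toric boundary and reduced special fiber, is lc, and its lc places are the monomial valuations. Hence
\begin{equation}\label{eq:gauss}
0=A(v)\geq A_\eta(z'),
\end{equation}
with equality if and only if $\phi(v)$ is the Gauss extension of $z'$ with weights $v(x_1),\dots,v(x_k)$. This Gauss extension is close to $\phi(v_0)$. Hence it equals $\phi(\tilde v)$ for some $\tilde v$ near $v_0$, and $A_\eta(z')=A(\tilde v)\geq0$. So equality holds in \eqref{eq:gauss}. We conclude that
\begin{equation}\label{eq:coordinates}
v\longmapsto\bigl(g'(v),v(x_1),\dots,v(x_k)\bigr)
\end{equation}
is injective on the rational points of $B'$ near $v_0$.

\textit{Step 3. Proof of (1) and (2) for $g'$.}

The point $v_0$ lies in the interior of a $k$-simplex $\sigma$ of our triangulation. Since the fibers of $g'$ have dimension $k$, the map $g'$ induces a simplicial map $\Link(\sigma,B')\to\Link(y',Y')$ which is injective on each simplex.

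Suppose that two simplices $\tau_1\neq\tau_2$ of $\Link(\sigma,B')$ have the same image $\tau$. Let $z'$ tend to $y'$ through rational points of the interior of $y'*\tau$. The fibers of $\sigma*\tau_1$ and $\sigma*\tau_2$ over $z'$ are two disjoint $k$-simplices, both converging to $\sigma$. This contradicts the injectivity of \eqref{eq:coordinates}. Hence the map of links is injective.

It follows that an interior point of $\sigma$ has at most one preimage under $r:B'_{z'}\to\Sigma_y$. By Step 1, it has exactly one. Hence $r$ has degree $\pm1$, and the map of links is also surjective.

\textit{Step 4. Passing from $\Gamma$ to $G_y$.}

Let $\Gamma_0$ be the kernel of $\Gamma\to G_y$. The map $r:B'_{z'}\to\Sigma_y$ is invariant under the stabilizer of $z'$ in $\Gamma_0$. A map of degree $\pm1$ between spheres cannot factor through the quotient by a nontrivial effective finite group. Hence this stabilizer acts trivially on $B'_{z'}$. So $B'/\Gamma_0\to Y'/\Gamma_0$ has the same fibers as $g'$ and satisfies (1). It satisfies (2) because $\Gamma_0$ fixes $\sigma$ and the isomorphism of links is $\Gamma_0$-equivariant.
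\end{proof}

We call $g'$ a \emph{chart} at $y$. The next proposition is where we first use that $B$ is a homology manifold.

\begin{prop}\label{prop:free}
Let $g':B'\to Y'$ be a chart at $y$, and assume that $G=G_y$ contains no reflection of $\Sigma_y$. Let $I\subset G$ be the kernel of the action on $Y'$. Then the following hold.
\begin{enumerate}
\item $I$ acts faithfully on every fiber of $g'$ and preserves its orientation.
\item Every element of $G$ with a fixed point on $B'$ belongs to $I$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $G$ acts faithfully on $\Sigma_y$, so it acts freely near a general point of $\sigma$. Hence $B'$ is a homology $n$-manifold there. By Proposition \ref{prop:chart}(2), $Y'$ is a connected homology $d$-manifold. Hence the fixed set in $Y'$ of each $\gamma\in G\setminus I$ has positive codimension.

Let $\gamma\neq1$ fix a point $z'\in Y'$. The map $r:B'_{z'}\to\Sigma_y$ is equivariant and surjective, so $\gamma$ acts nontrivially on $B'_{z'}$. If $\gamma$ is an involution, then by Smith theory $r$ induces an isomorphism on the $\Zz/2$-homology of the fixed sets \cite[Chapter III]{Bre72}. These are $\Zz/2$-homology spheres, hence have the same dimension. So $\gamma$ is not a reflection of $B'_{z'}$, and its fixed set in $B'_{z'}$ has codimension at least two.

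(1) We have just seen faithfulness. A general fiber of $g$ near $y$ is $B'_{z'}/I$. It is a closed orientable homology manifold, because $B$ is one. Hence $I$ preserves the orientation of this fiber. By Proposition \ref{prop:chart}(1), it preserves the orientation of every fiber.

(2) Let $S\subset B$ be the image of the fixed sets of the elements of $G\setminus I$. By the above, $\dim S\leq n-3$, and $S\cap B_y$ has codimension at least two in $B_y$.

Suppose that $\gamma\in G\setminus I$ has a fixed point. Applying $r$, we get a fixed point $b'\in\Sigma_y$. We claim that $b'$ can be chosen so that its stabilizer $H$ has a nontrivial character $\chi:H\to\Qq/\Zz$ vanishing on $H\cap I$. If $\gamma$ reverses the orientation, use the orientation character and (1). Otherwise, since $k\leq3$, the fixed set of $\gamma$ has codimension exactly two in $\Sigma_y$. Take $b'$ general in it. Then $H$ acts faithfully and without reflections on the transverse circle. Hence $H$ is cyclic. Since $\gamma\in H\setminus I$, the claim follows.

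Let $U'$ be a small invariant cone neighborhood of $b'$ in $B'$, and let $U=U'/H\subset B$. The map $U'/\ker\chi\to U$ is an unramified cyclic cover over $U\setminus S$. Its restriction to $(U\cap B_y)\setminus S$ is connected, because a subpolyhedron of codimension two does not disconnect the ball $U'\cap\Sigma_y$. Hence $H_1(U\setminus S)\neq0$. On the other hand, duality gives
\[H_1(U\setminus S)\cong H_2(U,U\setminus S)\cong H_c^{n-2}(U\cap S)=0.\]
This is a contradiction.
\end{proof}

\begin{defn}
Let $T\subset Y$ be the set of points whose fiber is contractible, and let $\Omega=Y\setminus T$.
\end{defn}

\begin{cor}\label{cor:local}
The following hold.
\begin{enumerate}
\item $Y$ has pure dimension $d$, and any two $d$-simplices are joined by a gallery. The set $T$ is a closed subpolyhedron of dimension at most $d-1$.
\item Near each point of $\Omega$, the map $g$ is the quotient of a family of $k$-spheres, with specialization maps of degree $\pm1$, by a finite group acting freely on the total space. This group is trivial if $k=3$, and also if $k=2$ and the central fiber of $g$ is orientable.
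\item The orientation sheaves of the fibers form a rank one local system $\Ll$ on $B_\Omega$. A trivialization of $\Ll$ orients the fibers so that all specialization maps over $\Omega$ have positive degree.
\end{enumerate}
\end{cor}
\begin{proof}
(2) Let $y\in\Omega$ be rational. By Lemma \ref{lem:fibers}(3), Proposition \ref{prop:free} applies. By its first part and Lemma \ref{lem:fibers}(2), $B'/I\to Y'$ is a family of spheres with specialization maps of degree $\pm1$. By its second part, $G/I$ acts freely on $B'/I$. If $k=3$, then $G$ has a fixed point, so $G=I$. If $k=2$ and $B_y$ is orientable, then $G/I$ acts freely on $\Ss^2$ preserving the orientation. Hence it is trivial.

(1) By (2), the fibers near a point of $\Omega$ are closed $k$-manifolds. Hence $\Omega$ is open. The fibers of $g$ have dimension at most $k$. Hence each $n$-simplex of $B$ maps onto a $d$-simplex, and galleries map to galleries. The fiber over an interior point of a $d$-simplex is a closed homology $k$-manifold, so it is not contractible.

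(3) In the family of spheres at $y$, orient the central fiber, and orient the others so that $r$ has degree one. The orientation character of $G/I$ defines a local system $\Ll_y$ near $B_y$ which restricts to the orientation sheaf on every fiber. By transfer, there is a class $u_y$ in $H^k$ with coefficients in $\Ll_y\otimes\Qq$ which has positive degree on every fiber.

Let $z$ be another point of this neighborhood of $y$. The identification of $\Ll_y$ with $\Ll_z$ on $B_z$ extends near $B_z$, and there $u_y$ is a positive multiple of $u_z$. Hence the extended identification respects the orientation sheaves of all nearby fibers. So the $\Ll_y$ glue. The last assertion follows from the construction.
\end{proof}

\section{Sphere fibrations}

We now use the global topology of $B$ to exclude the remaining finite groups.

\begin{prop}\label{prop:constant}
All fibers of $g$ over $\Omega$ are $k$-spheres, and $R^kg_*\Zz$ is constant on $\Omega$.
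\end{prop}
\begin{proof}
Since the fibers over $T$ are contractible, $B_T\to T$ is a homology equivalence. By duality and \eqref{eq:low}, for every abelian group $R$ there is an exact sequence
\begin{equation}\label{eq:residue}
0\longrightarrow H^1(B_\Omega,R)\xrightarrow{\ \partial\ }H_{n-2}(T,R)\longrightarrow H^2(B,R).
\end{equation}

\textit{Step 1. The case $k\geq2$.}

Here $\dim T\leq n-3$, so $H^1(B_\Omega,\Zz/2)=0$. Hence $\Ll$ is trivial. The assertion follows from Corollary \ref{cor:local}(2) and (3).

\textit{Step 2. If $k=1$, then $\Ll$ is trivial.}

All fibers over $\Omega$ are circles. Let $\tau$ be a $(d-1)$-simplex of $Y$. Then $W_\tau$ is a compact oriented surface. Its boundary circles are fibers over the $d$-simplices containing $\tau$. If $\tau\subset T$, then $W_\tau$ is a disk, so $\tau$ lies in one $d$-simplex. Otherwise $W_\tau$ is an annulus, so $\tau$ lies in two.

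Now $H_{n-2}(T,R)=H_{d-1}(T,R)$ is the group of top-dimensional cycles on $T$. Restrict \eqref{eq:residue} to a product neighborhood of $W_\tau$. We see that the coefficient of $\tau\subset T$ in $\partial u$ is, up to sign, the value of $u$ on the fiber $\partial W_\tau$. The class of $\Ll$ in $H^1(B_\Omega,\Zz/2)$ vanishes on all fibers. Since $\partial$ is injective, $\Ll$ is trivial.

\textit{Step 3. If $k=1$, then there are no multiple fibers.}

Orient the fibers by a trivialization of $\Ll$. Together with the orientation of $B$, this orients each $d$-simplex of $Y$. Let $c$ be the sum of these oriented simplices. The two boundary circles of an annulus $W_\tau$ are homologous with their fiber orientations. Hence the corresponding terms cancel in the boundary of $c$. So this boundary is a cycle $\sum_{\tau\subset T}\pm\tau$. It is nonzero, because $H_d(Y)=0$.

By \eqref{eq:low} and \eqref{eq:residue}, this cycle equals $\partial u$ for some $u\in H^1(B_\Omega,\Zz)$. Thus $u$ has degree $\pm1$ on the fibers over at least one $d$-simplex. The degree does not change across an annulus. By Corollary \ref{cor:local}(1), it is $\pm1$ over all $d$-simplices.

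Let $y\in\Omega$. The specialization map from a nearby general fiber pulls $u|_{B_y}$ back to a generator. Hence $u|_{B_y}$ generates $H^1(B_y)$. So $u$ trivializes $R^1g_*\Zz$ on $\Omega$.
\end{proof}

The remaining argument is purely topological. We state it in a form that passes to links.

\begin{defn}\label{def:collapsing}
Let $M$ be a closed oriented homology $(d+k)$-manifold with $k\geq1$. Let $Y$ be a compact polyhedron of dimension at most $d$, and let $j:\Omega\to Y$ be the complement of a closed subpolyhedron. We call a PL surjection $g:M\to Y$ a \emph{collapsing sphere fibration} if
\[g_*\Zz=\Zz,\qquad R^kg_*\Zz\cong j_!\Zz,\qquad R^ig_*\Zz=0\ \text{ for }i\neq0,k.\]
There is then a distinguished triangle
\begin{equation}\label{eq:triangle}
\Zz\longrightarrow Rg_*\Zz\longrightarrow j_!\Zz[-k]\xrightarrow{\ e\ }\Zz[1].
\end{equation}
We call $e\in\operatorname{Hom}(j_!\Zz,\Zz[k+1])=H^{k+1}(\Omega)$ the \emph{Euler class}.
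\end{defn}

\begin{prop}\label{prop:gysin}
Let $g:M\to Y$ be a collapsing sphere fibration, and let $n=d+k$.
\begin{enumerate}
\item $\Omega$ is an oriented homology $d$-manifold, and there is an exact sequence
\[\cdots\to H^i(Y)\to H^i(M)\to H_{n-i}(\Omega)\to H^{i+1}(Y)\to\cdots.\]
Its connecting maps vanish if $e=0$.
\item If $e$ is torsion, then $H^*(Y)\to H^*(\Omega)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $y\in\Omega$. The triangle \eqref{eq:triangle} splits on a contractible neighborhood of $y$. Taking cohomology with support in $y$ and using duality on $M$, we get
\[H^i_{\{y\}}(Y)\oplus H^{i-k}_{\{y\}}(Y)\cong H^i(M,M\setminus M_y)\cong H_{n-i}(M_y).\]
The right side is $\Zz$ for $i=d$ and $i=d+k$, and is zero otherwise. Hence the local cohomology of $Y$ at $y$ is concentrated in degree $d$. There it is naturally isomorphic to $H_k(M_y)=\Zz$. So $\Omega$ is an oriented homology manifold. The sequence is the cohomology sequence of \eqref{eq:triangle}, with $H_c^{i-k}(\Omega)\cong H_{n-i}(\Omega)$.

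(2) We use induction on $d$. If $d=0$, the fibers are closed oriented homology manifolds, so $\Omega=Y$. Let $d\geq1$. It suffices to show that $\Zz\to Rj_*\Zz$ is an isomorphism at each $y\in Y\setminus\Omega$.

Triangulate so that $y$ is a vertex. Let $\Lambda$ be the base of its dual cone, let $\Omega'=\Lambda\cap\Omega$, and let $M'=M_\Lambda$. The stalk of $Rj_*\Zz$ at $y$ computes $H^*(\Omega')$. So we must show that $\Omega'$ is acyclic.

Since $M_y$ is acyclic, so is $W_y$. Hence $M'=\partial W_y$ has the homology of $\Ss^{n-1}$. By proper base change, $M'\to\Lambda$ is a collapsing sphere fibration with $d$ replaced by $d-1$. Its Euler class is $e|_{\Omega'}$, which is torsion. By induction, $H^*(\Lambda)\cong H^*(\Omega')$.

We claim that $H_k(\Omega')=0$. This is clear if $d=1$. If $d\geq2$, part (1) gives an exact sequence
\[H^{d-1}(M')\longrightarrow H_k(\Omega')\longrightarrow H^d(\Lambda).\]
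The first group vanishes because $0<d-1<n-1$. The last vanishes because $\dim\Lambda\leq d-1$. This proves the claim.

By the universal coefficient theorem, $H^{k+1}(\Omega')$ is torsion-free. Hence $e|_{\Omega'}=0$. By (1), $H^*(\Lambda)\to H^*(M')$ is injective. Since $\dim\Lambda<n-1$, the polyhedron $\Lambda$ is acyclic. Hence $\Omega'$ is acyclic.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
The assertions on $Y$ and parts (1) and (2) follow from Proposition \ref{prop:base}, Corollary \ref{cor:local}, and Proposition \ref{prop:constant}. In particular, $g:B\to Y$ is a collapsing sphere fibration.

Since $Y$ is contractible, Proposition \ref{prop:gysin}(1) gives
\begin{equation}\label{eq:final}
H^i(B)\cong H_{n-i}(\Omega)\qquad\text{for }i>0.
\end{equation}
As $B$ is a rational homology sphere, $\Omega$ is rationally acyclic. Hence the Euler class is torsion. By Proposition \ref{prop:gysin}(2), $\Omega$ is acyclic. By \eqref{eq:final}, $B$ has the integral homology of $\Ss^n$. Since $B$ is simply connected, it is homotopy equivalent to $\Ss^n$.

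Finally, $\widetilde H^i(T)\cong H_c^{i+1}(\Omega)\cong H_{d-1-i}(\Omega)$. Hence $T$ has the homology of $\Ss^{d-1}$. The join $\Ss^k*T$ is then simply connected with the homology of $\Ss^n$. So it is also homotopy equivalent to $\Ss^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In cases (1)--(3), the homotopy equivalence follows from Theorem \ref{thm2}.

In case (0), let $\iota$ be the involution of $K(X)$ over $E$. By \eqref{eq:quotient} and Proposition \ref{prop:base}, $Y=B/\iota$ is contractible. In particular, $\iota$ acts nontrivially on $B$. Triangulate equivariantly so that the fixed set $N$ is a subcomplex and $B\to Y$ is simplicial. We identify $N$ with its image in $Y$.

The complex $N$ contains no $n$-simplex, and $\iota$ exchanges the two $n$-simplices containing any $(n-1)$-simplex of $N$. Hence, modulo $2$, the boundary of the sum of the $n$-simplices of $Y$ is the sum of the $(n-1)$-simplices of $N$. This boundary is nonzero because $H_n(Y,\Zz/2)=0$. So $H_{n-1}(N,\Zz/2)\neq0$. By duality and \eqref{eq:low}, $B\setminus N$ is disconnected.

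On the other hand, a gallery in $B$ projects to a gallery in $Y$, and each crossing of $N$ becomes a repeated simplex. Hence $Y\setminus N$ is connected. So the double cover $B\setminus N\to Y\setminus N$ is trivial, and $B$ is the union of two copies of $Y$ glued along $N$. Since both are contractible, all cup products of classes of positive degree on $B$ vanish. By Poincar\'e duality, $H^i(B,\Zz/p)=0$ for $0<i<n$ and every prime $p$. Hence $B$ is a simply connected integral homology sphere, and so is homotopy equivalent to $\Ss^n$.

The last two assertions follow from the topological and PL Poincar\'e theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The link of a simplex of $B$ is the dual complex of the corresponding stratum with its induced boundary.

(1) Dual complexes of crepant birational pairs are PL-homeomorphic \cite[Proposition 11]{dFKX17}. The dual complex of a projective toric pair is a PL sphere. Hence $B$ is a PL manifold, and Theorem \ref{thm1} applies.

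(2) The strata are log smooth Calabi-Yau pairs with maximal intersection, so they are rationally connected and simply connected. By \cite[Theorem 2]{KX16}, every link is a rational homology sphere, and is simply connected if its dimension is at least two. By induction on dimension, the links of dimension at most three are PL spheres. The links of vertices are then simply connected closed $4$-manifolds with $b_2=0$. They are homeomorphic to $\Ss^4$ by Freedman's theorem. Hence $B$ is a topological manifold, and Theorem \ref{thm1} applies.
\end{proof}

\end{document}
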